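\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\qs}{\mathcal{S}}
\newcommand{\cskew}{{/\!\!/}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\LRRCTL}{\operatorname{LRRCT}^{\mathfrak{l}}}
\newcommand{\LRRCTR}{\operatorname{LRRCT}^{\mathfrak{r}}}

\begin{document}

\title[Symmetric skew quasisymmetric Schur functions]{An elementary approach to symmetric skew quasisymmetric Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessenrodt, Tewari and van Willigenburg proved that a skew quasisymmetric Schur function is symmetric exactly when its shape is uniform, and gave two Littlewood-Richardson rules for its Schur expansion in that case. We derive the classification and both rules directly from the definitions, quoting only the formula for a Schur polynomial as a ratio of determinants. The proof rests on the fact that the operators adding a cell to a composition satisfy all Knuth relations but one, and that the exception merely sorts two adjacent rows. It also shows that any failure of symmetry is detected by two explicit monomials.
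\end{abstract}

\maketitle

\section{Introduction}

The Littlewood-Richardson rule expands a skew Schur function in the basis of Schur functions $s_\nu$ by counting tableaux that satisfy a Yamanouchi condition. In the larger ring of quasisymmetric functions, the Schur functions are refined by the quasisymmetric Schur functions of Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW}. Skew versions $\qs_{\alpha\cskew\beta}$ were introduced by Bessenrodt, Luoto and van Willigenburg, who expanded them in quasisymmetric Schur functions by a noncommutative Littlewood-Richardson rule \cite[Theorem 3.5]{BLvW}. They also showed that uniform shapes give symmetric functions \cite[Corollary 5.2]{BLvW}, and conjectured that no other shapes do.

Bessenrodt, Tewari and van Willigenburg \cite[Theorems 3.2, 4.2 and 5.5]{BTvW} found a left and a right Yamanouchi rule for the Schur expansion of a symmetric $\qs_{\alpha\cskew\beta}$, and used them to settle the conjecture. They obtain the rules from the classical and noncommutative Littlewood-Richardson rules and Mason's insertion algorithm \cite{Mason}. For the classification they construct a tableau with a prescribed rectification, extract one inequality on the shape from each rule, and quote \cite{BLvW} for the converse. Richmond and Tewari \cite{RT} later gave a common generalization of the two rules by means of crystal reflections and frank words, again starting from the classical and noncommutative rules.

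Our aim is to prove both rules and both directions of the classification without these tools. The complete statement is Theorem~\ref{the:main}. We use no insertion or rectification and assume no Littlewood-Richardson rule; the only result we quote is the determinantal formula \eqref{eq:bialternant}. We encode a tableau by the word listing the columns of its cells. In Section~\ref{sec:relations} we check that Knuth moves on this word preserve the shape, apart from $121\to112$, which sorts two adjacent rows. For a uniform shape the sorting has no effect, and a standard cancellation gives symmetry and both rules in Section~\ref{sec:rules}. For any other shape, the sorting forces two monomials of the form $x_j\cdot x_1x_2\cdots x_{n-1}$ to have different coefficients. This last argument, given in Section~\ref{sec:uniform}, is independent of Section~\ref{sec:rules}. The results of \cite{BTvW} on quasisymmetric Schur coefficients of nonsymmetric functions are not needed, and we do not reprove them.

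Several ingredients come from earlier work. The encoding by words is from \cite[Section 2]{BLvW}, and the box-adding operators, with the relation \eqref{eq:R1}, appear in \cite{Tewari}. The effect of dual Knuth moves on the shape of a composition tableau is already central to \cite{BLvW}, and Section~\ref{sec:relations} can be read as a short version of that analysis in terms of words; see \cite{BDMS} for the effect of crystal operators on straight shapes. That relations of Knuth type \cite{Knuth} among operators lead to a Littlewood-Richardson rule is an idea of Fomin and Greene \cite{FG}. We implement it with the bracketing of Lascoux and Sch\"utzenberger \cite{LS} and a cancellation of the kind used for the classical rule in \cite{vL,RS,Stembridge}. Finally, Esipova, Liang and van Willigenburg \cite{ELvW} compare monomials of the same form as ours, through a Bender-Knuth type injection, to classify symmetric skew extended Schur functions.

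\section{Background}\label{sec:background}

The objects recalled in this section are those of \cite{BTvW}.

\subsection{Compositions and words}
A \emph{composition} $\gamma$ is a finite, possibly empty, list of positive integers. We write $|\gamma|$ for their sum, $\ell(\gamma)$ for their number, and $\gamma^r$ for the reversed list. A \emph{partition} is a weakly decreasing composition. We draw $\gamma$ as left-justified rows of cells, the $r$-th from the top having length $\gamma_r$, and $(r,j)$ denotes the cell in row $r$ and column $j$. When two compositions are compared, their bottom left corners are aligned.

A \emph{word} is a finite sequence of positive integers, its \emph{letters}. The letter $j$ acts on a composition $\gamma$ by adding a cell in column $j$, as follows.
\begin{itemize}
\item $\gamma\cdot1=(1,\gamma)$ is obtained by placing a new row of length $1$ on top.
\item For $j\geq2$, $\gamma\cdot j$ is obtained by lengthening the \emph{highest} row of length $j-1$ by one cell. If there is no such row then $\gamma\cdot j=0$.
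\end{itemize}
We set $0\cdot j=0$, and let words act one letter at a time from left to right. A finite set of positive integers is identified with the word listing it in increasing order. This applies in particular to the interval $[a,b]=\{a,\ldots,b\}$, which is empty if $a>b$.

The steps from $\gamma$ to $\gamma\cdot j\neq0$ are the cover relations of the \emph{reverse composition poset}. In other words, $\beta\leq_c\alpha$ means that the set
\[
W=\{w\mid \beta\cdot w=\alpha\}
\]
is nonempty. Throughout the paper we fix such a pair, and put $n=|\alpha|-|\beta|$ and $\ell=\ell(\alpha)-\ell(\beta)$. The \emph{skew reverse composition shape} $\alpha\cskew\beta$ consists of the $n$ cells of $\alpha$ outside $\beta$. Its top $\ell$ rows, those created by letters $1$, form its \emph{upper shape}. It is \emph{uniform} if $\alpha_1=\cdots=\alpha_\ell$, a condition that is vacuous for $\ell\leq1$.

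\subsection{Tableaux}
We extend any filling $\tau$ of $\alpha\cskew\beta$ by the value $\infty$ on $\beta$ and the value $0$ outside $\alpha$.

\begin{definition}\label{def:SSRCT}
A filling $\tau$ of $\alpha\cskew\beta$ by positive integers is a \emph{semistandard reverse composition tableau} (SSRCT) if
\begin{enumerate}
\item its rows weakly decrease from left to right,
\item $\tau(1,1)<\cdots<\tau(\ell,1)$,
\item whenever $r<s$, $(s,j+1)\in\alpha\cskew\beta$ and $\tau(r,j)\geq\tau(s,j+1)$, we have $\tau(r,j+1)>\tau(s,j+1)$.
\end{enumerate}
Its \emph{content} is $\cont(\tau)=(c_1,c_2,\ldots)$, where $c_i$ counts the entries equal to $i$.
\end{definition}

Let $A_i$ be the set of columns of $\tau$ that contain the entry $i$. The next lemma lets us replace tableaux by words.

\begin{lemma}\label{lem:words}
The map $\tau\mapsto(A_1,\ldots,A_N)$ is a bijection from the SSRCTs of shape $\alpha\cskew\beta$ with entries at most $N$ to the sequences of sets for which the concatenation $A_N\cdots A_2A_1$ lies in $W$. Moreover $c_i=|A_i|$.
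\end{lemma}

\begin{proof}
No column of an SSRCT repeats an entry. For the first column this is (2). If $\tau(r,j+1)=\tau(s,j+1)$ for two cells of $\alpha\cskew\beta$ with $r<s$, then (1) gives $\tau(r,j)\geq\tau(s,j+1)$, and (3) fails.

Now take any filling with no repeated entry in a column. Add its cells to $\beta$ in decreasing order of their entries, taking equal entries from left to right. Condition (1) says that each cell arrives after its left neighbour. Condition (2) says that the cells in the first column arrive from bottom to top. Condition (3) says that when $(s,j+1)$ arrives, every higher row with a cell in column $j$ already has one in column $j+1$. Together they say that each cell in a column $j$ arrives just where the letter $j$ would put it. So the SSRCTs are exactly the fillings obtained by letting a word $A_N\cdots A_1\in W$ act on $\beta$ and writing $i$ in the cells added by $A_i$.
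\end{proof}

\begin{example}\label{ex:words}
For $(2,2,3)\cskew(2)$ we have
\[
W=\{31212,\ 13212,\ 31122,\ 13122,\ 11322\}.
\]
The factorizations $A_3A_2A_1=3\,|\,12\,|\,12$ and $13\,|\,12\,|\,2$ give the following SSRCTs.
\[
\begin{ytableau}1&1\\2&2\\ \bullet&\bullet&3\end{ytableau}
\qquad\qquad
\begin{ytableau}2&2\\3&1\\ \bullet&\bullet&3\end{ytableau}
\]
\end{example}

\subsection{Schur functions and quasisymmetric Schur functions}
Writing $\mathbf{x}^c=x_1^{c_1}x_2^{c_2}\cdots$, the \emph{skew quasisymmetric Schur function} is
\[
\qs_{\alpha\cskew\beta}=\sum_\tau\mathbf{x}^{\cont(\tau)},
\]
summed over all SSRCTs of shape $\alpha\cskew\beta$.

For a vector $c$ of $N$ nonnegative integers let $\Delta_c=\sum_\sigma\sgn(\sigma)\,\sigma(\mathbf{x}^c)$, where $\sigma$ runs over the permutations of $x_1,\ldots,x_N$. Exchanging two entries of $c$ negates $\Delta_c$. Let $\delta=(N-1,\ldots,1,0)$. If $\nu$ is a partition with at most $N$ parts, padded with zeros, then the \emph{Schur function} $s_\nu$ satisfies \cite[Theorem 7.15.1]{Stanley}
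\begin{equation}\label{eq:bialternant}
s_\nu(x_1,\ldots,x_N)=\Delta_{\delta+\nu}/\Delta_\delta.
\end{equation}

\section{Knuth relations for box-adding operators}\label{sec:relations}

Write $w\equiv w'$ if $w'$ can be reached from $w$ by applying the following relations, in either direction, to consecutive letters.
\begin{align}
j\,k&\equiv k\,j\qquad\text{if }|j-k|\geq2,\label{eq:R1}\\
j\,(j+1)\,(j+1)&\equiv(j+1)\,j\,(j+1),\label{eq:R2}\\
j\,(j+1)\,j&\equiv j\,j\,(j+1).\label{eq:R3}
\end{align}

\begin{lemma}\label{lem:relations}
Except for $121\equiv112$, the two sides of each of these relations act in the same way on every composition $\gamma$.
\end{lemma}

\begin{proof}
The action of $j$ involves only rows of lengths $j-1$ and $j$, which gives \eqref{eq:R1}. Now let $X$ be the set of rows of $\gamma$ of length $j$.

Both sides of \eqref{eq:R2} give $0$ if $\gamma\cdot j=0$ or $X$ is empty. Otherwise the letter $j$ lengthens or creates the same row $r$ on both sides. The highest row of $X$ is one of the two highest rows of $X\cup\{r\}$, so on both sides the letters $j+1$ lengthen these two rows.

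For $j\geq2$, both sides of \eqref{eq:R3} give $0$ unless $\gamma$ has at least two rows of length $j-1$. In that case the letters $j$ lengthen the highest such row $r$ and then the next one $r'$. The letter $j+1$ lengthens the highest row of $X\cup\{r\}$ on the left side, and of $X\cup\{r,r'\}$ on the right side. These agree because $r$ is above $r'$.
\end{proof}

The remaining relation does fail, since $\gamma\cdot121=(1,2,\gamma)$ and $\gamma\cdot112=(2,1,\gamma)$. However, the discrepancy never spreads beyond the two new rows.

\begin{lemma}\label{lem:sort}
Let $\gamma$ be a composition and $v$ a word. Either $\gamma\cdot121v$ and $\gamma\cdot112v$ are both $0$, or the second is obtained from the first by sorting the two rows created by the initial factor $121$ into weakly decreasing order.
\end{lemma}

\begin{proof}
This holds when $v$ is empty. Suppose two compositions are related by sorting a given pair of adjacent rows, and apply a letter $j$ to both. If $j=1$ they clearly remain so related. If $j\geq2$, then the highest row of length $j-1$ exists in neither, or is the same row outside the pair in both, or belongs to the pair in both. Only the last case needs comment. There the two new pairs are again rearrangements of each other, and the sorted pair stays sorted because ties go to the higher row. The lemma follows by induction on the length of $v$.
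\end{proof}

\begin{corollary}\label{cor:closed}
If $\alpha\cskew\beta$ is uniform, $w\in W$ and $w\equiv w'$, then $w'\in W$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:relations} and~\ref{lem:sort}, applying one relation to $w$ can change $\beta\cdot w=\alpha$ only by exchanging two rows of the upper shape, and these have equal length.
\end{proof}

\section{Left and right Littlewood-Richardson rules for uniform shapes}\label{sec:rules}

Let $\nu$ be a partition of $n$. The rules of \cite{BTvW} count the following SSRCTs of shape $\alpha\cskew\beta$.
\begin{itemize}
\item $\LRRCTL_\nu(\alpha\cskew\beta)$ consists of those of content $\nu$ in which, counting from the left, the $k$-th $i$ lies weakly left of the $k$-th $i+1$ whenever both exist.
\item $\LRRCTR_{\nu^r}(\alpha\cskew\beta)$ consists of those of content $\nu^r$ in which, counting from the right, the $k$-th $i+1$ lies weakly right of the $k$-th $i$ whenever both exist.
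\end{itemize}
In \cite{BTvW} these tableaux are described as being built from $\beta$ by cover relations, larger entries first and equal entries from left to right. By Lemma~\ref{lem:words} every SSRCT is built in this way, so the definitions agree.

\begin{theorem}\label{the:rules}
If $\alpha\cskew\beta$ is uniform, then $\qs_{\alpha\cskew\beta}$ is symmetric and
\[
\qs_{\alpha\cskew\beta}=\sum_{\nu}|\LRRCTL_\nu(\alpha\cskew\beta)|\,s_\nu=\sum_{\nu}|\LRRCTR_{\nu^r}(\alpha\cskew\beta)|\,s_\nu .
\]
\end{theorem}

\begin{example}
The two tableaux in Example~\ref{ex:words} are, respectively, the only left and the only right Littlewood-Richardson tableau of their shape. Each shows that $\qs_{(2,2,3)\cskew(2)}=s_{(2,2,1)}$.
\end{example}

The proof uses one operation on sequences of sets $(A_1,\ldots,A_N)$. Fix $i<N$. Mark each column in $A_i\setminus A_{i+1}$ with an opening bracket and each column in $A_{i+1}\setminus A_i$ with a closing bracket, and match these \emph{$i$-brackets} in the usual way. From left to right, the unmatched ones are $p$ closing brackets followed by $q$ opening brackets, for some $p,q\geq0$. Given $p',q'\geq0$ with $p'+q'=p+q$, to \emph{reset to $(p',q')$} is to redistribute these $p+q$ columns so that the first $p'$ lie in $A_{i+1}$ only and the last $q'$ lie in $A_i$ only. No unmatched bracket lies inside a matched pair, so resetting leaves the matching unchanged.

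\begin{lemma}\label{lem:reset}
Resetting does not change the class of $A_N\cdots A_1$ under $\equiv$.
\end{lemma}

\begin{proof}
First, an interval $I=[a,b]$ commutes with each of its letters $k$, since both $Ik$ and $kI$ are equivalent to $I$ with the letter $k$ doubled. For $Ik$ with $k<b$, move the last letter left by \eqref{eq:R1} until it follows $k+1$, and apply \eqref{eq:R3}. For $kI$ with $k>a$, move the first letter right until it precedes $k-1$, and apply \eqref{eq:R2}.

It suffices to treat the reset from $(p,q)$ to $(p-1,q+1)$. This moves the column $j$ of the last unmatched closing bracket from $A_{i+1}$ to $A_i$. Let $I=[a,b]$ be the largest interval containing $j$ such that $J=I\setminus\{j\}$ lies in $A_i\cap A_{i+1}$. Then $a-1\notin A_i$, as otherwise it would carry an opening bracket matched with $j$. Also $b+1\notin A_{i+1}$, as otherwise it would carry a later unmatched closing bracket. Hence, as words, $A_{i+1}=uIv$ and $A_i=u'Jv'$, where the letters of $v$ are at least $b+2$ and those of $u'$ are at most $a-2$. So $vu'$ commutes with $I$ and $J$ by \eqref{eq:R1}, and
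\[
A_{i+1}A_i=uIv\,u'Jv'\equiv uvu'\,IJ\,v'\equiv uvu'\,JI\,v'\equiv uJv\,u'Iv'.
\]
The last word is $A_{i+1}A_i$ after the reset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:rules}]
Fix $N\geq n$ and consider SSRCTs of shape $\alpha\cskew\beta$ with entries at most $N$. Their generating function is $f=\qs_{\alpha\cskew\beta}(x_1,\ldots,x_N)$. By Lemma~\ref{lem:words}, Corollary~\ref{cor:closed} and Lemma~\ref{lem:reset}, resetting takes such tableaux to such tableaux. Resetting from $(p,q)$ to $(q,p)$ is an involution that exchanges $c_i$ and $c_{i+1}$. Thus $f$ is symmetric, and so
\begin{equation}\label{eq:alternating}
\Delta_\delta\,f=\sum_\sigma\sgn(\sigma)\,\sigma(\mathbf{x}^\delta f)=\sum_\tau\Delta_{\delta+\cont(\tau)}.
\end{equation}

Suppose that $\tau$ has an unmatched closing $i$-bracket for some $i$. Choose the leftmost column $j$ in which this happens, then the least such $i$, and reset the $i$-brackets from $(p,q)$ to $(q+1,p-1)$. The first unmatched $i$-bracket is in column $j$ and remains closing, so no set $A_h\cap[1,j]$ changes. Whether a closing bracket is matched depends only on the columns to its left. Hence the new tableau selects the same $j$ and $i$, and we have an involution. It replaces $(c_i,c_{i+1})$ by $(c_{i+1}-1,c_i+1)$, which exchanges two entries of $\delta+\cont(\tau)$. These tableaux therefore contribute a total of $0$ to \eqref{eq:alternating}.

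The remaining tableaux are those with $|A_i\cap[1,j]|\geq|A_{i+1}\cap[1,j]|$ for all $i<N$ and all $j$. They are precisely the elements of the sets $\LRRCTL_\nu(\alpha\cskew\beta)$. Dividing by $\Delta_\delta$ and using \eqref{eq:bialternant} gives the left rule.

The right rule is the mirror image. Use $\delta^r$ in place of $\delta$ in \eqref{eq:alternating}, choose the rightmost column with an unmatched opening $i$-bracket and then the least such $i$, and reset to $(q-1,p+1)$. This involution replaces $(c_i,c_{i+1})$ by $(c_{i+1}+1,c_i-1)$, which exchanges two entries of $\delta^r+\cont(\tau)$. The tableaux that remain satisfy $|A_{i+1}\cap[j,\infty)|\geq|A_i\cap[j,\infty)|$ for all $i<N$ and all $j$. Each has content $(0,\ldots,0,\nu^r)$ for a partition $\nu$, and contributes $\Delta_{(\delta+\nu)^r}/\Delta_{\delta^r}=s_\nu(x_1,\ldots,x_N)$ to $f$. Subtracting $N-\ell(\nu)$ from every entry identifies those of this content with $\LRRCTR_{\nu^r}(\alpha\cskew\beta)$. As $N\geq n$ was arbitrary, the theorem follows.
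\end{proof}

\section{The classification of symmetric skew quasisymmetric Schur functions}\label{sec:uniform}

We now return to an arbitrary shape $\alpha\cskew\beta$. For $1\leq k\leq n-1$, let $d_k$ be the number of words $w_1\cdots w_n\in W$ with $w_k<w_{k+1}$. By Lemma~\ref{lem:words},
\begin{equation}\label{eq:dk}
d_k\text{ is the coefficient of }x_{n-k}\cdot x_1x_2\cdots x_{n-1}\text{ in }\qs_{\alpha\cskew\beta}.
\end{equation}
So if $\qs_{\alpha\cskew\beta}$ is symmetric, all the $d_k$ are equal. To compare them, let $u$ range over words of length $k$ and $v$ over all words, and put
\[
P_k=\{(u,v)\mid u\,121\,v\in W\},\qquad V_k=\{(u,v)\mid u\,112\,v\in W\}.
\]

\begin{lemma}\label{lem:difference}
For $0\leq k\leq n-3$ we have $d_{k+1}-d_{k+2}=|P_k|-|V_k|$.
\end{lemma}

\begin{proof}
Call a word $abc$ a \emph{peak} if $a<b\geq c$ and a \emph{valley} if $a\geq b<c$. Then $d_{k+1}-d_{k+2}$ is the number of $w\in W$ for which $w_{k+1}w_{k+2}w_{k+3}$ is a peak, minus the number for which it is a valley. The Knuth move
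\[
abc\longmapsto\begin{cases}bac&\text{if }a<c,\\ acb&\text{if }a\geq c\end{cases}
\]
is a bijection from peaks to valleys: the first case produces the valleys whose first letter is at least their last, and the second produces the others. If the exchanged letters differ by at least $2$, the move is an instance of \eqref{eq:R1}. Otherwise it is \eqref{eq:R2} in the first case and \eqref{eq:R3} in the second. By Lemma~\ref{lem:relations}, everything cancels except the peak $121$ and the valley $112$.
\end{proof}

We can now prove the full result of \cite{BTvW}.

\begin{theorem}\label{the:main}
The function $\qs_{\alpha\cskew\beta}$ is symmetric precisely when $\alpha\cskew\beta$ is uniform. When it is symmetric, the coefficient of $s_\nu$ in it equals both $|\LRRCTL_\nu(\alpha\cskew\beta)|$ and $|\LRRCTR_{\nu^r}(\alpha\cskew\beta)|$.
\end{theorem}

\begin{proof}
By Theorem~\ref{the:rules}, we need only show that a nonuniform shape gives a nonsymmetric function. For such a shape let $i<\ell$ be least with $\alpha_i\neq\alpha_{i+1}$. Let $\gamma$ be $\alpha$ with its top $i+1$ rows removed, and put $k=|\gamma|-|\beta|$. Then $0\leq k\leq n-3$, since $\alpha_i+\alpha_{i+1}\geq3$. By \eqref{eq:dk} and Lemma~\ref{lem:difference}, it is enough to show that one of $P_k$, $V_k$ strictly contains the other.

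Let $(u,v)\in P_k\cup V_k$. The composition $\beta\cdot u$ lies inside $\alpha$ and has $|\gamma|$ cells, so it has at least as many rows as $\gamma$. The next two rows created are therefore rows $h$ and $h+1$ of $\alpha$ for some $h\leq i$. By Lemma~\ref{lem:sort}, sorting these rows turns $\beta\cdot u121v$ into $\beta\cdot u112v$.
\begin{itemize}
\item If $\alpha_i>\alpha_{i+1}$, then $\alpha_h\geq\alpha_{h+1}$, so the sorting fixes $\alpha$. Hence $P_k\subseteq V_k$.
\item If $\alpha_i<\alpha_{i+1}$ and $(u,v)\in V_k$, then $\alpha_h\geq\alpha_{h+1}$. This forces $h<i$ and $\alpha_h=\alpha_{h+1}$, so only $\alpha$ sorts to $\alpha$. Hence $V_k\subseteq P_k$.
\end{itemize}

It remains to see that $P_k\neq V_k$. From any word in $W$, delete the letters that add cells to the top $i+1$ rows of $\alpha$. The resulting word $u$ satisfies $\beta\cdot u=\gamma$, because a row that is the highest of its length remains so when other rows are removed. Let $a<b$ be the numbers $\alpha_i,\alpha_{i+1}$ in increasing order, and let
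\[
v=[3,b]\;[2,a]\;[1,\alpha_{i-1}]\cdots[1,\alpha_1].
\]
Acting on $(1,2,\gamma)$, this word extends the second row to length $b$, extends the first row to length $a$, and then builds the remaining rows one at a time. Together with Lemma~\ref{lem:sort} this gives
\begin{align*}
\beta\cdot u121v&=(\alpha_1,\ldots,\alpha_{i-1},a,b,\gamma),\\
\beta\cdot u112v&=(\alpha_1,\ldots,\alpha_{i-1},b,a,\gamma).
\end{align*}
Exactly one of these is $\alpha$, so $(u,v)$ lies in exactly one of $P_k$ and $V_k$.
\end{proof}

\begin{example}
For $(2,1,3)\cskew(2)$ we have $W=\{1132,1312,3112\}$ and $k=1$. The Knuth move on the last three letters pairs $1132$ with $1312$. The partner of $3112$ would be $3121$, which produces $(1,2,3)$ and so is not in $W$. Accordingly $d_2=1$ and $d_3=2$.
\end{example}

The proof also locates a failure of symmetry among the monomials. This complements \cite[Corollary 5.6]{BTvW}, which locates one in the quasisymmetric Schur expansion.

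\begin{corollary}
Suppose that $\alpha\cskew\beta$ is not uniform. Let $i$ be least with $\alpha_i\neq\alpha_{i+1}$, and let $m=\alpha_1+\cdots+\alpha_{i+1}$. In $\qs_{\alpha\cskew\beta}$, the coefficient of $x_{m-1}\cdot x_1\cdots x_{n-1}$ minus that of $x_{m-2}\cdot x_1\cdots x_{n-1}$ is nonzero and has the sign of $\alpha_{i+1}-\alpha_i$.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{the:main} we have $k=n-m$, so by \eqref{eq:dk} and Lemma~\ref{lem:difference} this difference is $|P_k|-|V_k|$. Its sign is given by the strict inclusions found there.
\end{proof}

\end{document}
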